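\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{T}}
\newcommand{\wm}{w_{\mathrm m}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\nul}{null}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\title{A short proof of the diagrammatic formulas for abelian link invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cimasoni, Ferretti and Liu proved that a multivariable version of Kashaev's matrix computes the signature, the nullity and the squared Conway function of a colored link. We give a shorter proof, which uses neither a doubled link nor tables of linking numbers. A telescoping sum factors the matrix through the Fox Jacobian of the Dehn presentation, and this gives the Conway function and the nullity. The difference between the two sides of the signature formula is then shown to be unchanged by crossing changes. Since it changes sign under mirror image, it vanishes. We also supply a term that the nullity formula needs for disconnected diagrams.
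\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Cimasoni, Ferretti and Liu~\cite{CFL}, which reads the abelian invariants of a colored link off one symmetric matrix. We begin with the terms needed to state it.

A \emph{$\mu$-colored link} is an oriented link $L\subset S^3$ with a surjection from its set of components to $\{1,\dots,\mu\}$. A crossing $v$ of a diagram $D$ of $L$ has a sign $\sgn(v)$. It is \emph{monochromatic} if its two strands have the same color, and \emph{bichromatic} if not. We write $\wm(D)$ for the sum of the signs of the monochromatic crossings, and $\beta_0(D)$ for the number of connected components of the underlying plane curve. The invariants in question are the signature and nullity $\sigma_L,\eta_L\colon(S^1\setminus\{1\})^\mu\to\Z$ and the Conway function $\nabla_L(t_1,\dots,t_\mu)$, all recalled in Section~\ref{sec:back}. Throughout, we set $z_j=t_j-t_j^{-1}$.

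\begin{figure}[h]
\centering
\begin{tikzpicture}[baseline=0,scale=0.9]
\draw[thick,->] (-1,-1)--(1,1);
\draw[thick,->] (1,-1)--(-1,1);
\node at (0,0.7) {$a$};
\node at (-0.7,0) {$b$};
\node at (0,-0.7) {$c$};
\node at (0.7,0) {$d$};
\node at (-1.2,-1.15) {$j$};
\node at (1.2,-1.15) {$k$};
\end{tikzpicture}
\qquad\qquad
$\begin{array}{c|cccc}
&a&b&c&d\\ \hline
a&x_{jk}&x_j&1&x_k\\
b&x_j&2x_jx_k-x_{jk}&x_k&1\\
c&1&x_k&x_{jk}&x_j\\
d&x_k&1&x_j&2x_jx_k-x_{jk}
\end{array}$
\caption{A crossing $v$, drawn with both strands pointing up, and the matrix $\tau_v$. The north, west, south and east regions are $a,b,c,d$. The strand of color $j$ runs from southwest to northeast, and is the overstrand when $v$ is positive.}
\label{fig}
\end{figure}

\begin{definition}[\cite{Kas21,CFL}]
For a crossing $v$ of $D$, let $\tau_v$ be the symmetric matrix indexed by the regions of $D$ whose nonzero entries are shown in Figure~\ref{fig}. Entries are added when some of $a,b,c,d$ coincide. Set
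\[
\tau_D(x)=\sum_v\frac{\sgn(v)}{\sqrt{1-x_j^2}\sqrt{1-x_k^2}}\,\tau_v\,,
\]
where $j,k$ are the colors at $v$. Mark an edge of color~$1$, and let $f_0,f_1$ be the regions on its two sides. Deleting their rows and columns gives the matrix $\widetilde\tau_D(x)$.
\end{definition}

We write $\tau_D(t^2)$ for the result of substituting
\[
x_j=\frac{t_j+t_j^{-1}}2\,,\qquad x_{jk}=\frac{t_jt_k+t_j^{-1}t_k^{-1}}2\,,\qquad\sqrt{1-x_j^2}=\frac{z_j}{2i}\,.
\]
If $\omega_j=e^{i\theta_j}$ with $0<\theta_j<2\pi$, then \emph{evaluating at $\omega$} means setting $t_j=e^{i\theta_j/2}$ and $t_j^{1/2}=e^{i\theta_j/4}$. This makes each $z_j$ a positive multiple of $i$, and turns $\tau_D(t^2)$ into a real symmetric matrix $\tau_D(\omega)$.

\begin{thm}[Cimasoni--Ferretti--Liu]\label{thm}
Let $D$ be any diagram of a $\mu$-colored link $L$.
\begin{enumerate}
\item For every $\omega\in(S^1\setminus\{1\})^\mu$,
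\[
\sigma_L(\omega)=\tfrac12\big(\sign\widetilde\tau_D(\omega)-\wm(D)\big)\quad\text{and}\quad
\eta_L(\omega)=\tfrac12\big(\nul\widetilde\tau_D(\omega)+\beta_0(D)-1\big)\,.
\]
\item If $D$ is connected, then
\[
\nabla_L^2=\frac1{z_1^2}\bigg(\prod_v-\sgn(v)\frac{z_j}2\frac{z_k}2\bigg)\det\widetilde\tau_D(t^2)\,.
\]
\end{enumerate}
\end{thm}

\begin{rems}
\begin{enumerate}
\item The term $\beta_0(D)-1$ vanishes for connected diagrams. It is absent from the statement in the arXiv version of~\cite{CFL}, but it is needed otherwise. The crossingless diagram of the two-component unlink has $\widetilde\tau_D=(0)$, whose nullity is odd.
\item Reversing the sign of all the square roots $\sqrt{1-x_j^2}$ does not affect $\tau_D$. Our $\tau_D(t^2)$ is therefore that of~\cite{CFL}.
\end{enumerate}
\end{rems}

\begin{ex}
For the two-crossing diagram of the positive Hopf link with colors $1$ and $2$, one finds
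\[
\widetilde\tau_D(t^2)=\frac{-8}{z_1z_2}\begin{pmatrix}x_{12}&x_2\\x_2&2x_1x_2-x_{12}\end{pmatrix},\qquad\det\widetilde\tau_D(t^2)=\frac{16}{z_2^2}\,.
\]
This determinant is negative at every $\omega$, so $\sigma_L=\eta_L=0$, and $\nabla_L^2=1$.
\end{ex}

The proof rests on a second matrix. Assign a variable $u_f$ to each region $f$, and to a crossing $v$ the linear form
\begin{equation}\label{eq:ell}
\ell_v=\zeta u_a+\xi u_b+\zeta^{-1}u_c+\xi^{-1}u_d\,,\qquad\text{where}\quad\zeta=t_j^{1/2}t_k^{1/2},\quad\xi=t_j^{1/2}t_k^{-1/2}.
\end{equation}
We identify linear forms with row vectors. A bar denotes the involution inverting every $t_i^{1/2}$, which becomes complex conjugation after evaluation at $\omega$. The \emph{Kauffman matrix} $K_D$ has one row for each crossing $v$, namely $\ell_v$ if $v$ is positive and $\overline\ell_v$ if $v$ is negative. Thus changing a crossing conjugates one row. Deleting the columns $f_0,f_1$ gives a matrix $\widetilde K_D$, which is square when $D$ is connected. The following result of Kauffman~\cite{Kau83} (for $\mu=1$) and Zibrowius~\cite{Zib17}, also obtained in~\cite{CFL}, is proved along the way.

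\begin{cor}\label{cor}
If $D$ is connected, then $\det\widetilde K_D=\pm z_1\nabla_L$.
\end{cor}

Here is how this note relates to earlier work. For $\mu=1$, the matrix and the conjectural signature formula are due to Kashaev~\cite{Kas21}. Cimasoni and Ferretti~\cite{CF24} factored this matrix through Kauffman's, and obtained the determinant formula and special cases of the signature formula. Liu~\cite{Liu} proved the conjecture, and \cite{CFL} extends her method to colored links. That method builds a surface for the sum of $L$ and its reverse, tabulates linking numbers near each type of crossing, and transforms the resulting matrix into $\tau_D$. To our knowledge, it is the only previous proof of the signature formula.

We avoid that construction. We show that $\sign\widetilde\tau_D$ and $2\sigma_L+\wm(D)$ react in the same way to a crossing change, and then change all the crossings. No base case is needed, nor is the invariance of Kashaev's signature under Reidemeister moves.

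Several ingredients are borrowed. The factorization in Lemma~\ref{lem:fact} is stated in~\cite{CF24,CFL} and proved there by a case analysis, which we replace by one identity. The region matrix goes back to Alexander~\cite{Ale28}, and its relation to the Dehn presentation is classical (see~\cite{STW}). Liu~\cite{Liu} remarked that symmetry suffices to normalize the determinant. Following the signature through signs of quotients of Conway functions is an idea of Conway~\cite{Con70}, developed for colored links in~\cite[Section~5]{CF08}.

\medskip

Section~\ref{sec:back} collects standard facts about the invariants, none of which involves $\tau_D$. Section~\ref{sec:proof} treats the Kauffman matrix (Section~\ref{sub:K}), the Conway function (Section~\ref{sub:Conway}), and the signature and nullity (Section~\ref{sub:sign}).

\section{Background}\label{sec:back}

\subsection{Signatures and nullities of colored links}

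A \emph{C-complex} for $L$ is a union $S=S_1\cup\dots\cup S_\mu$ of Seifert surfaces for the sublinks of each color, meeting only in clasps and without triple points. For $\varepsilon\in\{\pm1\}^\mu$, let $A^\varepsilon$ be the matrix of the form $\lk(x^\varepsilon,y)$ on $H_1(S)$, where $x^\varepsilon$ is the cycle $x$ pushed off each $S_i$ to the side $\varepsilon_i$. For connected $S$, the invariants $\sigma_L(\omega)$ and $\eta_L(\omega)$ are the signature and nullity of the Hermitian matrix
\[
H=\sum_\varepsilon\Big(\prod_i(1-\overline\omega_i^{\,\varepsilon_i})\Big)A^\varepsilon\,,
\]
see~\cite{CF08,DMO}. Taking the mirror image changes the sign of $\sigma_L$ \cite[Section~2]{CF08}. Moreover, for every $\omega\in(S^1\setminus\{1\})^\mu$,
\begin{equation}\label{eq:eta}
\eta_L(\omega)=\dim H^1(S^3\setminus L;\C^\omega)\,,
\end{equation}
where a meridian of color $i$ acts on $\C^\omega$ by $\omega_i$ \cite[Section~3.1]{CNT}.

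\subsection{The Conway function of a colored link}

By~\cite{Cim04}, a connected C-complex $S$ for $L$ gives
\begin{equation}\label{eq:nabla}
\nabla_L=\sgn(S)\Big(\prod_iz_i^{\chi_i-1}\Big)\det(-A)\,,\qquad A=\sum_\varepsilon\Big(\prod_i\varepsilon_it_i^{\varepsilon_i}\Big)A^\varepsilon\,.
\end{equation}
Here $\sgn(S)$ is the product of the signs of the clasps, and $\chi_i$ is the Euler characteristic of $\bigcup_{l\neq i}S_l$. Since $A^{-\varepsilon}=(A^\varepsilon)^\tr$, we have $H=\big(\prod_i(-z_i)\big)A^\tr$ after evaluation at $\omega$.

We need three classical properties of $\nabla_L$, for which see~\cite{Fox54,Har83,Cim04}.
\begin{itemize}
\item \emph{Symmetry.} We have $\overline{\nabla_L}=\pm\nabla_L$.
\item \emph{Conway's second identity.} Let $L_-,L_+,L_3$ agree except in a ball, where two parallel strands of colors $j,k$ (possibly equal) make $-1$, $1$ and $3$ half-twists. Then
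\begin{equation}\label{eq:skein}
\nabla_{L_3}=\gamma\nabla_{L_+}-\nabla_{L_-}\,,\qquad\text{where}\quad\gamma=t_jt_k+t_j^{-1}t_k^{-1}.
\end{equation}
\item \emph{Fox's formula.} Let $\phi$ be the homomorphism on $\pi_1(S^3\setminus L)$ sending meridians of color $i$ to $t_i^2$. Take a presentation of this group with $n+1$ generators and $n$ relations, and apply $\phi$ to its Fox Jacobian. Deleting the column of a generator $g$ with $\phi(g)=t_1^{\pm2}$ leaves a matrix of determinant $z_1\nabla_L$, up to a sign and a monomial.
\end{itemize}

\subsection{Crossing changes}

Let $M$ and $M'$ be Hermitian matrices. Eigenvalue interlacing gives the following two facts. In both, the nullities of $M$ and $M'$ differ by at most one.
\begin{itemize}
\item[(A)] Suppose that $M'-M$ is positive semidefinite of rank at most one. Then $\sign M'-\sign M$ equals $1$ if the nullities differ, and $1-\sgn(\det M'/\det M)$ if both nullities vanish.
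\item[(B)] Suppose that $M'$ is $M$ with one more row and column. Then $\sign M'-\sign M$ equals $0$ if the nullities differ, and $\sgn(\det M'/\det M)$ if both nullities vanish.
\end{itemize}

From now on, $D_+$ and $D_-$ denote connected diagrams that differ only at one crossing $v$, which is positive in $D_+$. Objects attached to them carry the subscripts $\pm$. Fix $\omega$, and evaluate everything there. We say that a function $F$ of connected diagrams \emph{obeys the crossing rule} if, for all such pairs,
\[
F(D_+)-F(D_-)=\begin{cases}0&\text{when }\eta_+\neq\eta_-\,,\\ 2\sgn(\nabla_+/\nabla_-)&\text{when }\eta_+=\eta_-=0\,.\end{cases}
\]
Nothing is required when $\eta_+=\eta_->0$. The next lemma is essentially contained in~\cite[Section~5]{CF08}.

\begin{lem}\label{lem:sigma}
If $\eta_+=\eta_-=0$, then $\nabla_+/\nabla_-$ is a nonzero real number. The function $2\sigma_L(\omega)+\wm(D)$ obeys the crossing rule.
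\end{lem}

\begin{proof}
As in the proofs of the skein relations in~\cite{Cim04,CF08}, take C-complexes that are standard in a small ball around $v$, and are equal and connected outside it. (One prescribes the surfaces in the ball and extends them. The removal of non-clasp intersections in~\cite[Lemma~1]{Cim04}, and the addition of tubes and pairs of clasps to achieve connectedness, can be done outside the ball.)

If $v$ is monochromatic, the two C-complexes meet the ball in oppositely half-twisted bands. Choose a homology basis in which only one curve runs through the band, and does so once. Its self-linking is larger by one for $D_-$ than for $D_+$. Hence $H_-$ is $H_+$ with $\prod_i|1-\omega_i|^2$ added to one diagonal entry. When both are invertible, \eqref{eq:nabla} gives $\nabla_+/\nabla_-=\det H_+/\det H_-$. Since $\wm(D_+)-\wm(D_-)=2$, the claim follows from~(A).

If $v$ is bichromatic, the C-complex for $D_-$ meets the ball in two disjoint half-discs, and the crossing change makes them cross in one positive clasp. Hence $H_+$ is $H_-$ with one more row and column, $\sgn(S)$ is unchanged, and $\chi_i$ drops by one exactly for $i\neq j,k$. When both matrices are invertible, \eqref{eq:nabla} gives
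\[
\frac{\det H_+}{\det H_-}=(-z_jz_k)\prod_{i\neq j,k}(-z_i^2)\cdot\frac{\nabla_+}{\nabla_-}\,,
\]
and the factors in parentheses are positive. Since $\wm(D_+)=\wm(D_-)$, the claim follows from~(B).
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

All local computations below are identities between linear or quadratic forms in the variables $u_f$. They remain valid when some of the regions around a crossing coincide.

\subsection{The multivariate Kauffman matrix}\label{sub:K}

Set $\lambda_v=-4/(z_jz_k)$, which is positive at every $\omega$. Then $\tau_D(t^2)=\sum_v\sgn(v)\lambda_v\tau_v$. Let $\Lambda$ be the diagonal matrix with entries $\sgn(v)\lambda_v$.

\begin{lem}\label{lem:fact}
We have $\tau_D(t^2)=K_D^\tr\Lambda K_D$, and hence $\widetilde\tau_D(t^2)=\widetilde K_D^\tr\Lambda\widetilde K_D$.
\end{lem}

\begin{proof}
For regions $f,g$, put $E_j(f,g)=\big(x_j(u_f^2+u_g^2)+2u_fu_g\big)/z_j$. Squaring~\eqref{eq:ell} gives
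\begin{align*}
\ell_v^2={}&t_jt_ku_a^2+t_jt_k^{-1}u_b^2+t_j^{-1}t_k^{-1}u_c^2+t_j^{-1}t_ku_d^2\\
&+2\big(t_ju_au_b+t_j^{-1}u_cu_d+t_ku_au_d+t_k^{-1}u_bu_c+u_au_c+u_bu_d\big)\,.
\end{align*}
Comparing with Figure~\ref{fig}, we see that $\frac12(\ell_v^2+\overline\ell_v^2)$ is the quadratic form $\tau_v$. Since $t_jt_k^{\pm1}-t_j^{-1}t_k^{\mp1}=z_jx_k\pm x_jz_k$, we also get
\begin{equation}\label{eq:tele}
\frac{\ell_v^2-\overline\ell_v^2}{z_jz_k}=E_j(a,d)+E_k(a,b)-E_j(b,c)-E_k(c,d)\,.
\end{equation}
The right-hand side has one term for each edge at $v$, which depends only on the color of the edge and the two regions along it. Outgoing edges count positively and incoming edges negatively. So the sum of~\eqref{eq:tele} over all crossings is zero.

For either sign of $v$, the contribution of $v$ to the quadratic form $K_D^\tr\Lambda K_D$ is
\[
\sgn(v)\lambda_v\tau_v+\tfrac12\lambda_v(\ell_v^2-\overline\ell_v^2)\,.
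\]
The first terms add up to $\tau_D(t^2)$, and the second terms add up to zero.
\end{proof}

\begin{lem}\label{lem:Dehn}
Let $D$ be connected. Then $\det\widetilde K_D=\pm m\,z_1\nabla_L$ for some monomial $m$ in the $t_i^{\pm1/2}$. After evaluation at any $\omega$, we have $\dim\ker\widetilde K_D=\eta_L(\omega)$.
\end{lem}

\begin{proof}
The Dehn presentation of $\pi_1(S^3\setminus L)$ has a generator $g_f$ for each region $f\neq f_0$. This loop goes down through $f$ and comes back up through $f_0$, and we set $g_{f_0}=1$. An edge with left region $l$ and right region $r$ has meridian $g_rg_l^{-1}$. The relation at a crossing equates the two meridians of the overstrand: it is $g_cg_b^{-1}=g_dg_a^{-1}$ at a positive crossing, and $g_dg_c^{-1}=g_ag_b^{-1}$ at a negative one. As linear forms in variables $y_f$, with $y_{f_0}=0$, the corresponding rows of the Fox Jacobian $J$ are
\[
y_c-t_j^2y_b-y_d+t_j^2y_a\qquad\text{and}\qquad y_d-t_k^2y_c-y_a+t_k^2y_b\,.
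\]
Write $\phi(g_f)=\prod_it_i^{2n_i}$ and set $\psi_f=\prod_i(-t_i)^{n_i}$. Around a crossing, we have
\[
(\psi_a,\psi_b,\psi_c,\psi_d)=\psi_b\cdot(-t_k,\,1,\,-t_j,\,t_jt_k)\,.
\]
The substitution $y_f=\psi_fu_f$ therefore turns the two rows into $-\psi_bt_j\zeta\,\ell_v$ and $\psi_bt_k\zeta\,\overline\ell_v$. So $\widetilde K_D$ is $J$ without the column $f_1$, up to multiplying rows and columns by signed monomials. Since $\phi(g_{f_1})=t_1^{\pm2}$, the first claim is Fox's formula.

At $\omega$, the kernel of $J$ is the space of $1$-cocycles with values in $\C^\omega$. The coboundaries are spanned by $(\phi(g_f)-1)_f$, whose $f_1$-coordinate is nonzero. Each cohomology class thus has exactly one representative with $y_{f_1}=0$, and the second claim follows from~\eqref{eq:eta}.
\end{proof}

\subsection{The Conway function}\label{sub:Conway}

Write $\kappa_D=\det\widetilde K_D$.

\begin{proof}[Proof of Theorem~\ref{thm}\,(ii) and Corollary~\ref{cor}]
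Lemmas~\ref{lem:fact} and~\ref{lem:Dehn} give
\[
\det\widetilde\tau_D(t^2)/\det\Lambda=\kappa_D^2=m^2z_1^2\nabla_L^2\,.
\]
The left-hand side and $z_1^2\nabla_L^2$ are both invariant under the bar involution. Hence $m=1$ or $\nabla_L=0$, and both statements follow.
\end{proof}

To follow signatures, we need the sign in Corollary~\ref{cor} to be the same for $D_+$ and $D_-$. We use the same marked edge for both diagrams, and order their rows and columns in the same way.

\begin{lem}\label{lem:coh}
We have $\kappa_+\kappa_-=z_1^2\nabla_+\nabla_-$.
\end{lem}

\begin{proof}
Let $D_3$ be obtained by replacing $v$ with three positive half-twists. This creates two regions $e,e'$ between $c$ and $a$, and replaces the row $\ell_v$ by
\begin{align*}
R_1&=\zeta u_e+\xi u_b+\zeta^{-1}u_c+\xi^{-1}u_d\,,\\
R_2&=\zeta u_{e'}+\xi^{-1}u_b+\zeta^{-1}u_e+\xi u_d\,,\\
R_3&=\zeta u_a+\xi u_b+\zeta^{-1}u_{e'}+\xi^{-1}u_d\,.
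\end{align*}
As $\gamma=\zeta^2+\zeta^{-2}$, we have $\zeta^{-2}R_1-R_2+\zeta^2R_3=\gamma\ell_v-\overline\ell_v$. Replace $R_2$ by this row. The columns $e$ and $e'$ then have the single entries $\zeta$ and $\zeta^{-1}$, and expanding along them gives $\kappa_{D_3}=\pm(\gamma\kappa_+-\kappa_-)$. By Corollary~\ref{cor} for $D_3$ and~\eqref{eq:skein},
\[
(\gamma\kappa_+-\kappa_-)^2=z_1^2(\gamma\nabla_+-\nabla_-)^2\,.
\]
The squares cancel by Corollary~\ref{cor} for $D_\pm$, and it remains to divide by the nonzero polynomial $-2\gamma$.
\end{proof}

\subsection{Signatures and nullities}\label{sub:sign}

Fix $\omega$, and evaluate everything there. We abbreviate $\widetilde K_D$, $\widetilde\tau_D(\omega)$ and $\eta_L(\omega)$ to $K$, $\tau$ and $\eta$. Since $\tau$ and $\Lambda$ are real, Lemma~\ref{lem:fact} gives two factorizations:
\begin{equation}\label{eq:two}
\tau=K^\tr\Lambda K=\overline K^\tr\Lambda\overline K\,.
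\end{equation}

\begin{lem}\label{lem:ker}
Let $D$ be connected.
\begin{enumerate}
\item We have $\ker K\cap\ker\overline K=0$.
\item We have $\nul\tau=2\eta$.
\item If $Ku=0$ and $(\overline Ku)_w\neq0$ for a crossing $w$, then changing $w$ decreases $\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Extend a vector $u$ in both kernels by $u_{f_0}=u_{f_1}=0$. Suppose that $u$ vanishes on both sides of an edge at $v$. Then $\ell_v(u)=\overline\ell_v(u)=0$ is a linear system for the other two corners, with determinant $\pm z_j$ or $\pm z_k$. So $u$ vanishes all around $v$. Starting from the marked edge and using connectedness, we get $u=0$.

(ii) By~\eqref{eq:two} and~(i), $\ker\tau$ contains $\ker K\oplus\ker\overline K$, which has dimension $2\eta$ by Lemma~\ref{lem:Dehn}. Conversely, the nullity of the product $K^\tr\Lambda K$ of square matrices is at most $\eta+0+\eta$.

(iii) The equation $\overline K^\tr(\Lambda\overline Ku)=\tau u=0$ is a linear relation between the rows of $\overline K$ that involves the row $w$. Conjugating it, we see that deleting the row $w$ from $K$ does not change the kernel. Inserting the conjugate row then removes $u$ from the kernel.
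\end{proof}

\begin{lem}\label{lem:tau}
The function $\sign\tau$ obeys the crossing rule.
\end{lem}

\begin{proof}
Write the row $v$ of $K_+$ as $\ell=p+iq$ with $p,q$ real, and put $\lambda=\lambda_v>0$. The quadratic form $\tau_v$ is $\Re(\ell^2)=p^2-q^2$, so $\tau_+-\tau_-=2\lambda(p^\tr p-q^\tr q)$. We may therefore set
\[
\tau_0=\tau_+-2\lambda\,p^\tr p=\tau_--2\lambda\,q^\tr q\,,
\]
and (A) applies to both pairs $(\tau_0,\tau_\pm)$.

If $\eta_+\neq\eta_-$, the nullities of $\tau_+$ and $\tau_-$ differ by at least two, by Lemma~\ref{lem:ker}\,(ii). Both then differ from that of $\tau_0$, so $\sign\tau_+=\sign\tau_0+1=\sign\tau_-$.

Now let $\eta_+=\eta_-=0$. By Lemma~\ref{lem:coh} and Corollary~\ref{cor}, the number $r=\kappa_-/\kappa_+$ equals $\nabla_-/\nabla_+$, so it is real and nonzero. Let $u$ be the column $v$ of $K_+^{-1}$. Then $\ell u=1$, and $\overline\ell u=r$ by Cramer's rule. By~\eqref{eq:two} we have $\tau_+u=\lambda\ell^\tr$, whose real part is $\tau_+\Re u=\lambda p^\tr$. Hence
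\[
\frac{\det\tau_0}{\det\tau_+}=1-2\lambda\,p\,\tau_+^{-1}p^\tr=1-2p\Re u=1-\Re(\ell u+\overline\ell u)=-r\,.
\]
Also $\det\tau_-/\det\tau_+=-r^2$ by~\eqref{eq:two}, so $\det\tau_-/\det\tau_0=r$. Now (A) gives $\sign\tau_\pm=\sign\tau_0+1\pm\sgn r$, and the difference is $2\sgn r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,(i)]
Assume first that $D$ is connected. The nullity formula is Lemma~\ref{lem:ker}\,(ii). Set
\[
\delta(D)=\sign\tau-2\sigma_L(\omega)-\wm(D)\,.
\]
We claim that $\delta(D_+)=\delta(D_-)$ for every crossing change, and argue by induction on $\eta_+$. Lemmas~\ref{lem:sigma} and~\ref{lem:tau} prove the claim unless $\eta_+=\eta_->0$.

In that case, choose $u\neq0$ with $K_+u=0$. Changing $v$ does not decrease $\eta$, so $(\overline K_+u)_v=0$ by Lemma~\ref{lem:ker}\,(iii). Thus $K_-u=0$ as well. By Lemma~\ref{lem:ker}\,(i), some crossing $w\neq v$ has $(\overline K_+u)_w=(\overline K_-u)_w\neq0$. Changing $w$ in $D_\pm$ gives diagrams $D'_\pm$ of smaller nullity, by Lemma~\ref{lem:ker}\,(iii). So $\delta(D_\pm)=\delta(D'_\pm)$ by the case of unequal nullities, and $\delta(D'_+)=\delta(D'_-)$ by induction. This proves the claim.

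Changing all the crossings of $D$ gives a diagram of the mirror image, and reverses the signs of $\tau$, $\sigma_L$ and $\wm$. By the claim, $\delta(D)=-\delta(D)$. Hence $\delta(D)=0$, which is the signature formula.

Finally, suppose that $D$ is disconnected. Join two of its components by a second Reidemeister move across a region touching both. This splits no region and creates one bigon. The two new crossings have opposite signs and the same four regions. They also have the same matrix $\tau_v$: the reflection exchanging them preserves the regions and colors and reverses both orientations, and Figure~\ref{fig} is insensitive to this operation. Their contributions therefore cancel, and $\tau$ becomes $\tau\oplus(0)$. The move changes neither $\sign\tau-\wm(D)$ nor $\nul\tau+\beta_0(D)$, so repeating it reduces both formulas to the connected case.
\end{proof}

\end{document}
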